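# Upper limits on the signal of $Z(4430)$ in nucleon-antinucleon scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing estimates of $Z(4430)$ production at PANDA rest on an assumed coupling to nucleons. We bound this coupling by data. We first obtain the nucleon-pole cross section of $p\bar p\to Z^+\pi^-$ in closed form for the measured quantum numbers $I^G(J^P)=1^+(1^+)$, consistently with $G$ parity and chiral symmetry. We then prove two inequalities that relate it, for any coupling strength, to the cross section at a higher energy. With inclusive $J/\psi$ production at 39.5 GeV/$c$ as input, the rate of $p\bar p\to Z^+\pi^-\to\psi'\pi^+\pi^-$ at $\sqrt s=5$ GeV is below 2 nb for point-like vertices and below 0.15 μb for the form factors in use. Independently of the exchange model, $B^+\to p\bar pK^+$ data give $\Gamma(Z^+\to p\bar n)<9.2$ MeV at 90% confidence level, or 17 MeV if a constant background interferes in the worst possible way.

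## I. Introduction

The charged state $Z(4430)$, now also called $T_{c\bar c1}(4430)$, was discovered by Belle in $B\to K\psi'\pi$ [1]. Amplitude analyses have since established $J^P=1^+$ [2,3], with $M=4478^{+15}_{-18}$ MeV and $\Gamma=181\pm31$ MeV [4]. Very recently LHCb observed its decay to $D^{*-}D^0$ [5]. It has been interpreted as a molecule, a tetraquark and a triangle singularity [6]. We treat it as a resonance and denote it by $Z$.

Ke and Liu proposed to look for $Z$ at PANDA [7]. They used the nucleon-pole model of Gaillard, Maiani and Petronzio [8], developed for isoscalar charmonia in Ref. [9], and considered $J^P=0^-,1^-,2^-$. Letting $Z^+\to p\bar n$ saturate the total width, they found maximal yields of $8.9\times10^{10}$ to $2.9\times10^{12}$ events per year. Form factors were later added to the model [10], and the formation of the neutral $Z(4430)$ and $Z(4200)$ was studied in Refs. [11,12].

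The $ZN\bar N$ coupling enters these estimates as a guess, and we know of no published limit on it. For the narrow $X(3872)$, a limit was obtained from $B^+\to p\bar pK^+$ and converted into a PANDA cross section [13]. We borrow that idea and extend it to a broad isovector state, for which interference must be controlled. Our stronger limits come from a different argument, which compares the production cross sections at two energies.

In Sec. II we calculate $p\bar p\to Z^+\pi^-$ and prove the two inequalities. Section III treats $\bar pn$ annihilation and the constraint from $B$ decay. The numerical results and their limitations are given in Sec. IV.

## II. Production of $Z^+(4430)$ in proton-antiproton scattering

We assume isospin symmetry, denote the nucleon and pion masses by $m$ and $\mu$, and define

$$B_N=\mathcal B(Z^+\to p\bar n),\qquad B_\psi=\mathcal B(Z^+\to\psi'\pi^+),\qquad p_0^2=M^2/4-m^2 .$$

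The decay to $\psi'\pi$ fixes $G=+$. An isovector $N\bar N$ pair has $G=(-1)^{L+S+1}$ and $P=(-1)^{L+1}$. Hence a $1^+$ state couples to the $^1P_1$ wave only, and there is a single on-shell coupling.

The same rule forbids the $0^-$ and $2^-$ vertices of Ref. [7], which describe $^1S_0$ and $^1D_2$ pairs. It also forbids the $^3P_1$ vertex $\gamma^\mu\gamma_5$, used in Ref. [12] for $Z(4200)$. The effective Lagrangians we use are

$$\mathcal L_{ZNN}=\frac{g}{2\sqrt2}Z^{a\mu}\left(\bar N\gamma_5\tau^a\partial_\mu N-\partial_\mu\bar N\gamma_5\tau^aN\right),\qquad \mathcal L_{\pi NN}=\frac{g_\pi}{2m}\bar N\gamma^\mu\gamma_5\tau^aN\,\partial_\mu\pi^a. \tag{1}$$

For $Z^+\to p\bar n$, the nucleon spin sum is $2M^2$ and the polarization sum is $p_0^2$. Therefore

$$\Gamma B_N=\frac{g^2p_0^3}{12\pi}. \tag{2}$$

Consider $p(p_a)\,\bar p(p_b)\to Z^+(P,e)\,\pi^-(k)$, and put

$$q=k-p_b=p_a-P,\qquad t=q^2,\qquad D=m^2-t=2k\cdot p_b-\mu^2 .$$

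There is one nucleon-pole diagram, in which the antiproton emits the pion. Emission from the proton would require a doubly charged baryon. Including a form factor with $F(0)=1$, the amplitude is, up to a phase,

$$\mathcal M=\frac{\sqrt2g_\pi gF(D)}{2m}(e^*\!\cdot p_a)\,\bar v\not k\gamma_5\frac{\not q+m}{t-m^2}\gamma_5u
=-\sqrt2g_\pi gF(D)(e^*\!\cdot p_a)\,\bar v\left[\frac{\not k}{D}+\frac1{2m}\right]u . \tag{3}$$

The second form follows from $\bar v\not k\,(m-\not k+\not p_b)=\bar v\,(2m\not k+D)$.

By the soft-pion theorem [14], the amplitude for $k,\mu\to0$ is given by pseudovector emission from the external lines, up to terms that vanish with $k$. Emission from $Z$ is forbidden by $G$ parity, so Eq. (3) has the correct soft limit. The pseudoscalar pion coupling of Ref. [7] would omit the term $1/2m$, which is of the same order as $\not k/D$.

Let $D'=2k\cdot p_a-\mu^2$, so that $D+D'=s-M^2-\mu^2$. The square of the first term in the bracket, the cross term and the square of the second term give, in this order,

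$$\sum_{\rm spins}\left|\bar v\left[\frac{\not k}{D}+\frac1{2m}\right]u\right|^2=\frac{2(DD'-\mu^2M^2)}{D^2}+\frac{2(D-D')}{D}+\frac{s-4m^2}{2m^2}=\frac{s}{2m^2}-\frac{2\mu^2M^2}{D^2}. \tag{4}$$

The polarization sum is $\sum|e\cdot p_a|^2=(p_a\cdot P)^2/M^2-m^2$, with $2p_a\cdot P=M^2+D$. We insert these results and Eq. (2) into $d\sigma/dt=\sum|\mathcal M|^2/[64\pi s(s-4m^2)]$ and obtain

$$\frac{d\sigma}{dD}=\frac{\mathcal N B_N\,|F(D)|^2}{s-4m^2}\left(p_0^2+\frac D2+\frac{D^2}{4M^2}\right)\left(1-\frac{c}{D^2}\right), \tag{5}$$

$$\mathcal N=\frac{3g_\pi^2\Gamma}{16m^2p_0^3},\qquad c=\frac{4m^2\mu^2M^2}{s}.$$

The kinematic limits are

$$2D_\pm(s)=s-M^2-\mu^2\pm\sqrt{1-4m^2/s}\;\lambda^{1/2}(s,M^2,\mu^2),$$

where $\lambda$ is the Källén function. For $F=1$ the total cross section is

$$\sigma(s)=\frac{\mathcal NB_N}{s-4m^2}\left[\Big(p_0^2-\frac{c}{4M^2}\Big)D+\frac{D^2}4+\frac{D^3}{12M^2}+\frac{cp_0^2}{D}-\frac c2\ln D\right]_{D_-}^{D_+}. \tag{6}$$

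At threshold $D=D'=\mu M$. The first term of Eq. (4), which is the whole pseudoscalar result, vanishes there, while the sum does not. The pair $Z\pi$ is thus produced in an $S$ wave that the pseudoscalar coupling misses.

We now eliminate $B_N$ by comparing two energies $s_1<s_2$.

*First inequality.* Suppose that the amplitude is any sum of spin-$\frac12$ baryon exchanges in the $t$ channel. The spin of $Z$, the off-shell vertices and the $t$-dependent form factors are arbitrary. Then

$$\sigma(s_1;\,t<0)\le\frac{s_2(s_2-4m^2)}{s_1(s_1-4m^2)}\,\sigma(s_2). \tag{7}$$

To prove this, note that the pion vertex is built from $p_b$ and $q$. The matrix $\not p_b$ is removed by the Dirac equation, and $2q\cdot p_b=\mu^2-m^2-t$ depends on $t$ alone. The propagator and the $Z$ vertex depend only on $p_a$, $P$ and the polarization. The full amplitude is therefore $\bar v(p_b)Ou(p_a)$, with a matrix $O$ that does not contain $p_b$.

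Summing over all spins gives

$$T(s,t)=\sum|\mathcal M|^2={\rm Tr}\,[(\not p_b-m)W],\qquad W=\sum_{\rm pol}O(\not p_a+m)\bar O .$$

Since $W$ is a covariant function of $p_a$ and $q$, the trace is a linear combination of $1$, $p_a\cdot p_b$ and $q\cdot p_b$, with coefficients depending on $t$. Hence $T=T_0(t)+T_1(t)\,s$.

For $t<0$, choose the frame in which $q=(0,0,0,\sqrt{-t})$ and $\mathbf p_a$ lies along the $z$ axis. The pion mass shell fixes $p_b^z$ but leaves $\mathbf p_b^\perp$ free, and $k^0=p_b^0>0$. As $|\mathbf p_b^\perp|$ grows, $s$ increases continuously without bound. So if $(s_1,t)$ is physical, every $(s,t)$ with $s\ge s_1$ is physical, and $T\ge0$ on that half-line.

It follows that $T_1\ge0$ and $T(s_1,t)\le T(s_2,t)$. Dividing by the flux factors and integrating over $t$ proves Eq. (7).

The proof is unchanged if $Z$ is replaced by the whole $\psi'\pi^+$ system at fixed mass, with its internal phase space included in $W$. The inequality therefore survives a finite width and interference with a nonresonant $\bar np\to\psi'\pi^+$ amplitude.

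*Second inequality.* For the vertices (1) we can include the forward region $t>0$ and obtain a smaller constant. Put $\delta=D_-(s_2)-D_-(s_1)$. Suppose that $\delta\ge0$ and $D_+(s_1)+\delta\le D_+(s_2)$, and that the form factor obeys $d\ln|F|^2/dD\ge-\beta$ but is otherwise arbitrary. Then

$$\sigma(s_1)\le\frac{s_2-4m^2}{s_1-4m^2}\,e^{\beta\delta}\,\sigma(s_2). \tag{8}$$

Indeed, the shift $D\to D+\delta$ maps the physical interval at $s_1$ into the one at $s_2$. The last two factors in Eq. (5) are nonnegative there, and neither decreases when $D$ or $s$ increases. Also $|F(D+\delta)|^2\ge e^{-\beta\delta}|F(D)|^2$. Integration gives Eq. (8).

The same argument shows the effect of Reggeization. Multiply $|F|^2$ by $(s/s_1)^{-2\alpha'D}$ and set $\gamma=2\alpha'\ln(s_2/s_1)$. The shifted integrand acquires the factor $e^{-\gamma(D+\delta)}$. By Jensen's inequality, Eq. (8) then holds with the extra factor

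$$\exp[\gamma(\langle D\rangle+\delta)] \tag{9}$$

on its right side, where $\langle D\rangle$ is the mean value of $D$ at $s_1$.

Finally, the cross section at $s_2$ is limited by experiment. Treating $Z$ as a particle, the chain $Z\to\psi'\pi$, $\psi'\to J/\psi X$ is part of inclusive $J/\psi$ production. Charge conjugation makes the $Z^+\pi^-$ and $Z^-\pi^+$ rates equal, so

$$B_\psi\,\sigma(s_2)\le\frac{\sigma(\bar pp\to J/\psi X;\,s_2)}{2\,\mathcal B(\psi'\to J/\psi X)} . \tag{10}$$

At the energy used below, the two charge states occupy disjoint bands of the Dalitz plot: $m(\psi'\pi^+)=M$ forces $m(\psi'\pi^-)>7$ GeV.

## III. Production of $Z^-(4430)$ in antiproton-neutron annihilation

Near the resonance, the spin-1 Breit-Wigner formula gives

$$\sigma(\bar pn\to Z^-\to\psi'\pi^-)=\frac{3\pi}{p_0^2}\,\frac{B_NB_\psi\,M^2\Gamma^2}{(s-M^2)^2+M^2\Gamma^2}. \tag{11}$$

It depends on the same product $B_NB_\psi$ that Eq. (10) limits. By isospin, the resonant cross section of the neutral reaction $\bar pp\to Z^0\to\psi'\pi^0$ [11] is half as large.

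The selection rule also fixes the polarization. A spin-singlet pair produces $Z$ with $J_z=0$ along the beam. For the $S$-wave decay favored by the data [3], the leptons from $\psi'$ then follow $\sin^2\theta$ about this axis. The forbidden $^3P_1$ vertex would give $1+\cos^2\theta$.

We next bound $B_N$ with on-shell nucleons, without any exchange model. The transition $\bar b\to\bar cc\bar s$ is isoscalar, so $\Gamma(B^+\to Z^0K^+)=\frac12\Gamma(B^0\to Z^-K^+)$. Moreover, $\mathcal B(Z^0\to p\bar p)=B_N/2$. Therefore

$$\mathcal B_Z\equiv\mathcal B(B^+\to Z^0K^+)\,\mathcal B(Z^0\to p\bar p)\ge\frac{\tau_{B^+}}{\tau_{B^0}}\,\frac{B_NS}{4}, \tag{12}$$

where $S$ is the sum of $\mathcal B(B^0\to Z^-K^+)\,\mathcal B(Z^-\to f)$ over any set of known modes $f$.

For the rest of this section, $s$ is the squared $p\bar p$ mass in $B^+\to p\bar pK^+$. Let $\mathcal B_>$ be the measured branching fraction for $s>s_0=16$ GeV$^2$. Different partial waves do not interfere after summing over spins and integrating over angles, so the $^1P_1$ wave alone contributes at most $\mathcal B_>$.

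The amplitude of this wave is $A(s)\,\bar u\gamma_5v\,(p_p-p_{\bar p})\cdot p_K$. Squaring it, including phase space and absorbing constants into $A$, we find

$$\mathcal B_>\ge\|A\|^2\equiv\int_{s_0}^{s_-}\rho\,|A|^2ds,\qquad\rho=(s_--s)^{3/2}h(s), \tag{13}$$

$$h(s)=\frac{[(s_+-s)(s-4m^2)]^{3/2}}{\sqrt s},\qquad s_\pm=(m_B\pm m_K)^2 .$$

We write

$$A(s)=\frac{R}{s-s_p}+Q(s)+r(s),\qquad s_p=M^2-iM\Gamma .$$

The background $Q$ is a polynomial with $n$ unrestricted complex coefficients, and $n=0$ means $Q=0$. The remainder is assumed to obey $\|r\|^2\le\eta^2\mathcal B_>$. Some such hypothesis is necessary, because an arbitrary function could cancel the pole on the entire interval. As usual, we identify the product branching fraction with the pole term, $\mathcal B_Z=\pi\rho(M^2)|R|^2/(M\Gamma)$.

To find the most destructive $Q$, set $y=(s_--s)/(s_--s_0)$ and let $y_p$ be the image of $s_p$. The function $\ln h$ is concave, so its minimum lies at an end point, which is $s_-$ for the physical masses. Replacing $h$ by $h(s_-)$ gives

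$$\left\|\frac R{s-s_p}+Q\right\|^2\ge\epsilon_n\mathcal B_Z,\qquad\epsilon_n=\frac{h(s_-)}{h(M^2)}\,\frac{{\rm Im}\,y_p}{\pi({\rm Re}\,y_p)^{3/2}}\,d_n, \tag{14}$$

$$d_n=\min_{\deg Q<n}\int_0^1y^{3/2}\left|\frac1{y-y_p}+Q(y)\right|^2dy .$$

The minimum is an orthogonal projection. The first orthogonal polynomials for the weight $y^{3/2}$ are

$$1,\qquad y-\tfrac57,\qquad y^2-\tfrac{14}{11}y+\tfrac{35}{99},$$

with squared norms $2/5$, $8/441$ and $128/127413$. The integrals $C_j=\int_0^1y^{j+3/2}dy/(y-y_p)$ follow from

$$C_0=\frac23+2y_p+y_p^{3/2}\left[\ln\frac{1-\sqrt{y_p}}{1+\sqrt{y_p}}+i\pi\right],\qquad C_{j+1}=\frac2{2j+5}+y_pC_j .$$

Subtracting the projections one at a time, we obtain

$$\begin{aligned}
d_0&={\rm Im}\,C_0/{\rm Im}\,y_p, & d_1&=d_0-\tfrac52|C_0|^2,\\
d_2&=d_1-\tfrac{441}8\left|C_1-\tfrac57C_0\right|^2, & d_3&=d_2-\tfrac{127413}{128}\left|C_2-\tfrac{14}{11}C_1+\tfrac{35}{99}C_0\right|^2 .
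\end{aligned} \tag{15}$$

The triangle inequality and Eqs. (13) and (14) give $\epsilon_n\mathcal B_Z\le(1+\eta)^2\mathcal B_>$. With Eq. (12), the limit is

$$B_N\le\frac{4\tau_{B^0}}{\tau_{B^+}}\,\frac{(1+\eta)^2}{\epsilon_n}\,\frac{\mathcal B_>}{S}. \tag{16}$$

## IV. Numerical results and discussion

We take $M=4.478$ GeV, $\Gamma=0.181$ GeV, $m=0.939$ GeV, $\mu=0.1396$ GeV, $g_\pi=13.5$ and $\mathcal B(\psi'\to J/\psi X)=0.61$ [4,7]. Then $\mathcal N=325$ μb/GeV$^2$, and the peak of Eq. (11) is $0.89\,B_NB_\psi$ mb.

For the PANDA energy we choose $s_1=25$ GeV$^2$, as in Ref. [7]. The comparison energy $s_2=75.97$ GeV$^2$ corresponds to a 39.5 GeV/$c$ antiproton beam. The intervals of $D$ are $[0.255,4.673]$ and $[0.663,55.23]$ GeV$^2$, so $\delta=0.408$ GeV$^2$.

At this momentum, the CERN measurements [15] found $J/\psi$ cross sections of order 10 nb per nucleon in the forward hemisphere. We adopt the generous ceiling

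$$\sigma(\bar pp\to J/\psi X;\,s_2)\le50\ {\rm nb}$$

for both hemispheres together. This is a round input and not a statistical limit, and every result derived from it scales linearly with it. Equation (10) becomes $B_\psi\sigma(s_2)\le41$ nb.

The two inequalities now give, at $\sqrt s=5$ GeV,

$$B_\psi\,\sigma(t<0)\le0.42\ \mu{\rm b},\qquad B_\psi\,\sigma\le0.14\,e^{\beta\delta}\ \mu{\rm b}. \tag{17}$$

Neither contains the unknown coupling. The first holds for arbitrary spin-$\frac12$ exchange and covers center-of-mass pion angles $\cos\theta<0.72$ relative to the antiproton. The second covers all angles.

For a specified form factor, Eq. (5) gives sharper limits. Table I shows the point-like case and $F=[(\Lambda^2-m^2)/(\Lambda^2-t)]^2$ with $\Lambda=3.0$ and $1.9$ GeV. These two cutoffs reproduce the E835 and E760 data on $p\bar p\to J/\psi\pi^0$, respectively [12]. All the integrands are rational functions.

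**Table I.** Cross sections of $p\bar p\to Z^+\pi^-$ and the upper limits that follow from Eq. (10). Event numbers refer to $\psi'\pi^+\pi^-$ and 1.5 fb$^{-1}$, before $\psi'$ decay and detection losses.

| | $F=1$ | $\Lambda=3.0$ GeV | $\Lambda=1.9$ GeV |
|---|---|---|---|
| $\sigma(s_1)/B_N$ | 351 μb | 128 μb | 41 μb |
| $\sigma(s_2)/B_N$ | 7.58 mb | 69 μb | 11.5 μb |
| Limit on $B_NB_\psi$ | $5.4\times10^{-6}$ | $5.9\times10^{-4}$ | $3.6\times10^{-3}$ |
| Limit on $B_\psi\sigma(s_1)$ | 1.9 nb | 76 nb | 146 nb |
| Limit on events | $2.9\times10^6$ | $1.1\times10^8$ | $2.2\times10^8$ |
| Limit on peak of Eq. (11) | 4.8 nb | 0.53 μb | 3.2 μb |

Without data, one knows only that $B_NB_\psi\le1/4$. The three columns improve on this by factors of about $5\times10^4$, $400$ and $70$. The benchmarks $\Gamma(Z^+\to p\bar n)=1$ to 44 MeV of Ref. [7] correspond, with the widths assumed there, to $B_NB_\psi$ between $5\times10^{-4}$ and $2\times10^{-2}$. For the physical state with point-like vertices, this entire range is excluded, by a factor of about 100 at its lower end.

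We turn to $B$ decay. LHCb found $233\pm32$ events of $B^+\to p\bar pK^+$ with $m_{p\bar p}>4$ GeV, at an efficiency of 1.22%. In the same sample there are $1413\pm40$ events of $B^+\to J/\psi(\to p\bar p)K^+$, at an efficiency of 1.624% [16]. Normalizing to the branching fraction $2.16\times10^{-6}$ of the latter chain [4] gives

$$\mathcal B_>=(4.7\pm0.7)\times10^{-7}.$$

The Belle bins above 4 GeV [17] sum to $(2.4\pm1.0)\times10^{-7}$. We use the larger value.

In $S$ we include three modes:

- For $\psi'\pi^-$, the fit fraction of Ref. [3] and $\mathcal B(B^0\to\psi'K^+\pi^-)=5.8\times10^{-4}$ [2] give $(3.4^{+1.0}_{-2.0})\times10^{-5}$.
- For $D^{*-}D^0$, Ref. [5] gives $(3.28\pm0.99^{+0.71}_{-1.58}\pm0.28)\times10^{-5}$.
- The mode $D^-D^{*0}$ has the same rate as $D^{*-}D^0$ by $G$ parity.

Thus $S=10.0\times10^{-5}$, with a downward error of $4.3\times10^{-5}$. Treating the errors as independent and Gaussian, the one-sided 90% limit $z$ on $\mathcal B_>/S$ is the larger root of

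$$(zS-\mathcal B_>)^2=1.28^2\,(\sigma_{\mathcal B}^2+z^2\sigma_S^2),$$

namely $z=1.06\times10^{-2}$.

The remaining inputs are $\tau_{B^+}/\tau_{B^0}=1.076$, $s_-=22.90$ GeV$^2$ and $s_+=33.33$ GeV$^2$. They give $h(s_-)/h(M^2)=0.827$, $y_p=0.4129+0.1174i$ and $C_0=0.7805+0.7920i$. The results of Eqs. (14)–(16) are listed in Table II.

**Table II.** Limits at 90% confidence level from $B^+\to p\bar pK^+$, at the central $M$ and $\Gamma$. For $\eta\neq0$ they are multiplied by $(1+\eta)^2$.

| Interfering background | $d_n$ | $\epsilon_n$ | $B_N$ | $\Gamma(Z^+\to p\bar n)$ |
|---|---|---|---|---|
| none | 6.75 | 0.78 | 0.051 | 9.2 MeV |
| constant | 3.65 | 0.42 | 0.094 | 17 MeV |
| linear | 2.18 | 0.25 | 0.16 | 29 MeV |
| quadratic | 1.33 | 0.15 | 0.27 | 48 MeV |

Saturation of the total width by $p\bar n$ is excluded in every row. With a constant background, the benchmarks of 44 and 22 MeV in Ref. [7] are excluded as well. Equation (5) then allows at most $5\times10^{10}$ $Z^+\pi^-$ events per year at 5 GeV for any $|F|\le1$, which is below all three maximal yields quoted there.

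The two sets of limits have different standing. Equation (17) and Table I hold within elementary spin-$\frac12$ exchange, the framework of the earlier estimates, and they omit $\Delta(1232)$ exchange. Reggeization weakens the second limit of Eq. (17) by the factor (9), which is about 17 for $\alpha'=0.9$ GeV$^{-2}$ and $\langle D\rangle=1$ GeV$^2$. Table II needs no exchange model, but it is weaker and assumes a smooth $^1P_1$ background.

We obtain no lower limit, so an observable signal is not guaranteed. The allowed rates still leave ample room for one. A PANDA search could use the $\sin^2\theta$ lepton distribution in $\bar pp\to\psi'\pi^0$ near 9.7 GeV/$c$ to identify it. Before then, a partial-wave analysis of $B^+\to p\bar pK^+$ above 4 GeV would replace $\mathcal B_>$ by its $^1P_1$ part and tighten Eq. (16) directly.
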